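\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\epf}{\ $\blacksquare$\medskip}

\begin{document}

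\begin{center}
{\LARGE\bf Lagrangian fibrations on terminal symplectic varieties
can have multiple fibers in codimension one\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
For every $n\geq 2$ we construct a $\Q$-factorial terminal irreducible
symplectic variety, with simply connected smooth locus, and a Lagrangian
fibration to $\C P^n$ whose fibers over a hyperplane are double. For
$n=5$ we also obtain triple fibers. This disproves an expectation of
Kamenova and Verbitsky. In the positive direction, we prove that the
pullback of $\calo(1)$ is a primitive line bundle for arbitrary
symplectic singularities. It follows that Lagrangian fibrations of
locally factorial irreducible symplectic varieties over $\C P^n$ have no
multiple fibers in codimension one.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Multiple fibers and singularities}

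Over a polydisc, a Lagrangian fibration may have multiple fibers along a
divisor. J.-M. Hwang and K. Oguiso \cite{HO} described these fibers and
showed that the multiplicity is at most 6. None of them occurs on a
compact hyperk\"ahler manifold. This was proved by L. Kamenova and
M. Verbitsky \cite{KV}, and by Y.-J. Kim, K. Oguiso and E. Shinder
\cite{KOS}; see also \cite{Kim}.

Kamenova and Verbitsky expect their theorem to extend to primitive
symplectic varieties \cite[Remark 1.8]{KV}. Some restriction on the
singularities is needed here. If one contracts the four reduced
components of an $I_0^*$ fiber of an elliptic K3 surface, the remaining
component is a double fiber. This fiber ceases to be multiple on the
resolution, so the real question concerns terminal varieties. It is
also natural to ask for a simply connected smooth locus, in order to
exclude multiple fibers created by a quasi-\'etale quotient.

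Under these assumptions the singular locus is mapped to a subset of
codimension at least 2 in the base. Over the complement of this subset
we have a proper Lagrangian fibration on a simply connected symplectic
manifold. We show that it can still have multiple fibers, even when the
base is $\C P^n$. Thus the theorem of \cite{KV,KOS}, although it is a
statement about codimension 1, depends on what happens in higher
codimension. We also identify a hypothesis which can replace
smoothness: local factoriality.

\subsection{Main results}

\begin{definition}
Let $\pi:X\to\C P^n$ be an equidimensional fibration of a normal
variety, and $\Delta\subset\C P^n$ a prime divisor. The {\bf
multiplicity of $\pi$ along $\Delta$} is the largest integer $m$ such
that $\frac1m\pi^*\Delta$ has integer coefficients. If $m>1$ for some
$\Delta$, we say that $\pi$ {\bf has multiple fibers in codimension 1}.
\end{definition}

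The terminology on symplectic varieties is recalled in Section
\ref{sec:prelim}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m=2$ and $n\geq2$, or let $m=3$ and $n=5$. There exist a projective
irreducible symplectic variety $X$ of dimension $2n$ and a Lagrangian
fibration $\pi:X\to\C P^n$ such that
\begin{description}
\item[(i)] $X$ is $\Q$-factorial and terminal, and $X_\reg$ is simply
connected;
\item[(ii)] $\pi$ has multiplicity $m$ along one hyperplane, and
multiplicity 1 along all other prime divisors.
\end{description}
\end{theorem}

\pf Subsection \ref{sub:end}. \epf

In these examples $\pi^*\calo(1)$ is divisible by $m$ in the class group
$\Cl(X)$. Such a divisibility never occurs in $\Pic(X)$: the primitivity
theorem of \cite{KV} remains true for all symplectic singularities.

\begin{theorem}\label{thm:prim}
Let $X$ be a projective symplectic variety, and $\pi:X\to\C P^n$,
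$n\geq 2$, a Lagrangian fibration. If $L$ is a line bundle with
$L^{\otimes d}\cong\pi^*\calo(k)$ and $d>0$, then $d$ divides $k$.
\end{theorem}

\pf Subsection \ref{sub:prim}. \epf

\begin{corollary}\label{cor:fact}
Assume in addition that $X$ is irreducible symplectic, and let
$m_1,\dots,m_r$ be the multiplicities of $\pi$ along distinct prime
divisors. Then $\bigoplus_i\Z/m_i$ embeds into $\Cl(X)/\Pic(X)$. In
particular, if $X$ is locally factorial, then $\pi$ has no multiple
fibers in codimension 1.
\end{corollary}

\pf Subsection \ref{sub:prim}. \epf

By Theorem \ref{thm:main}, ``locally factorial'' cannot be weakened to
``$\Q$-factorial and terminal''.

\begin{remark}
Our examples are birational to cyclic coverings of manifolds of
$K3^{[n]}$ or OG10 type, branched along components of reducible fibers.
The prototypes are Nikulin's coverings of K3 surfaces with eight $A_1$
or six $A_2$ points \cite{N2}. A covering of a similar kind in dimension
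6 was used in \cite{MRS}. What produces the multiple fiber is the choice
of the branch divisor. For $m=2$ it consists of twelve orthogonal
$(-2)$-divisors, whereas a non-empty even set of disjoint rational
curves on a K3 surface has eight or sixteen elements.
\end{remark}

\begin{remark}
The idea of testing a root $L$ of $\pi^*\calo(1)$ against the equality
$\chi(L)=n+1$ is taken from \cite{KV}. Koll\'ar's vanishing theorems were
applied to multiple fibers in \cite{KOS}. The proof of Theorem
\ref{thm:prim} uses both, and we claim nothing new for smooth $X$. We do
not decide whether multiplicities 4, 5 and 6 occur in Theorem
\ref{thm:main}, or whether Corollary \ref{cor:fact} holds over a singular
base.
\end{remark}

\section{Symplectic varieties}\label{sec:prelim}

Here we collect the definitions and the known results used below.

\subsection{Symplectic singularities}

\begin{definition}[\cite{Be}]
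A normal variety $X$ is {\bf symplectic} if $X_\reg$ carries a
holomorphic symplectic form $\Omega$ which extends holomorphically to a
resolution of $X$. A finite map is {\bf quasi-\'etale} if it is \'etale
in codimension 1. A projective symplectic variety is {\bf irreducible
symplectic} if the algebra of reflexive holomorphic forms on each of its
connected quasi-\'etale coverings is generated by the pullback of
$\Omega$.
\end{definition}

Symplectic varieties have trivial canonical bundle and canonical, hence
rational, singularities. For projective $X$, the space of reflexive
$p$-forms has dimension $h^p(\calo_X)$ \cite[Proposition 6.9]{GKP}. Thus
an irreducible symplectic variety of dimension $2n$ has
$\chi(\calo_X)=n+1$. It is also primitive symplectic, that is,
$h^1(\calo_X)=0$ and $h^2(\calo_X)=1$.

\begin{theorem}[\cite{Ka,Na}]\label{thm:strata}
A symplectic variety has a finite stratification by smooth symplectic
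Poisson subvarieties. It is terminal if and only if its singular locus
has codimension at least 4.
\end{theorem}

\subsection{Lagrangian fibrations}

\begin{definition}
A {\bf Lagrangian fibration} of a symplectic variety is a projective
surjective morphism $\pi:X\to B$ with connected fibers, whose general
fiber is Lagrangian. In this paper $B$ is always smooth.
\end{definition}

Such a map is equidimensional \cite{M1}.

\begin{claim}\label{cl:sing}
The singular locus of $X$ does not dominate $B$. If $X$ is terminal, its
image has codimension at least 2.
\end{claim}

\pf Functions pulled back from $B$ Poisson commute. Hence $\pi$ has rank
at most $k$ on a stratum of dimension $2k$. Now apply Theorem
\ref{thm:strata}. \epf

In particular, the general fiber is smooth, and it is an abelian variety.
Contracting Hamiltonian vector fields with the class of a line bundle
$A$, and taking exterior powers, we obtain maps
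\[
\phi_A:\ \Omega^i_B\longrightarrow R^i\pi_*\calo_X
\]
over any open subset of $B$ with smooth preimage.

\begin{theorem}[D. Matsushita \cite{M2}; C. Schnell \cite{Sch} for
non-compact $B$]\label{thm:mats}
If $X$ is smooth and quasi-projective and $A$ is ample, then the maps
$\phi_A$ are isomorphisms.
\end{theorem}

\begin{remark}\label{rem:ample}
It suffices that $A$ be ample on the general fiber. Indeed, two such
bundles give maps $\Omega^1_B\to R^1\pi_*\calo_X$ which differ by a
quasi-isogeny of the generic fiber. Its determinant on $H^1(\calo)$ is a
non-zero constant.
\end{remark}

\subsection{Manifolds of $K3^{[n]}$ and OG10 type}

Root lattices are taken negative definite, and $U$ is the hyperbolic
plane. The {\bf divisibility} $\dv(v)$ of a vector in a lattice
$(\Lambda,q)$ is the positive generator of $q(v,\Lambda)$. The
Bogomolov-Beauville-Fujiki lattices of manifolds of $K3^{[n]}$ and OG10
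type are, respectively,
\[
U^3\oplus E_8^2\oplus\langle2-2n\rangle
\quad\text{and}\quad U^3\oplus E_8^2\oplus A_2 .
\]

\begin{theorem}[\cite{Ma1,Ma2,M3} for $K3^{[n]}$ type, \cite{MO} for OG10
type]\label{thm:known}
Let $M$ be a projective manifold of one of these types.
\begin{description}
\item[(i)] Let $v$ be a primitive class proportional to a prime divisor
of negative square. Then $q(v)=-2$; or $M$ is of $K3^{[n]}$ type,
$q(v)=2-2n$ and $n-1$ divides $\dv(v)$; or $M$ is of OG10 type, $q(v)=-6$
and $\dv(v)=3$.
\item[(ii)] If $v\in\Pic(M)$, $q(v)=-2$ and $\dv(v)=1$, then $v$ or $-v$
is effective.
\item[(iii)] For each non-zero isotropic $\ell\in\Pic(M)$ there are a
hyperk\"ahler birational model $M'$, a Lagrangian fibration
$f:M'\to\C P^n$, and a Hodge isometry $H^2(M,\Z)\cong H^2(M',\Z)$ taking
$\ell$ to a positive rational multiple of $f^*\calo(1)$.
\end{description}
\end{theorem}

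\section{Koll\'ar's theorems and primitivity}

In this section $X$ is a projective symplectic variety,
$\pi:X\to\C P^n$ is a Lagrangian fibration with $n\geq2$, and $\ell$ is
the class of $\pi^*\calo(1)$.

\subsection{Direct images of roots of $\pi^*\calo(1)$}

\begin{theorem}[J. Koll\'ar, \cite{K1}, {\cite[10.19]{K2}}]
\label{thm:kollar}
Let $g:Y\to B$ be a surjective morphism of projective varieties, with $Y$
smooth.
\begin{description}
\item[(i)] The sheaves $R^ig_*\omega_Y$ are torsion-free, and
$Rg_*\omega_Y\cong\bigoplus_iR^ig_*\omega_Y[-i]$.
\item[(ii)] Let $P\sim_\Q K_Y+\Theta+g^*A$ be a line bundle, where
$\Theta$ is a simple normal crossing divisor with coefficients in $[0,1)$
and $A$ is an ample $\Q$-divisor. Then $H^j(B,R^ig_*P)=0$ for $j>0$.
\end{description}
\end{theorem}

\begin{proposition}\label{prop:split}
Let $N$ be a Weil divisor on $X$ with $N\sim_\Q t\ell$, $t\in\Q$, and
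put $V^i_N:=R^i\pi_*\calo(N)$.
\begin{description}
\item[(i)] The sheaves $V^i_N$ are locally free, and
$R\pi_*\calo(N)\cong\bigoplus_iV^i_N[-i]$.
\item[(ii)] $H^j(V^i_N)=0$ if $t>0$ and $j>0$, and also if $t<0$ and
$j<n$.
\item[(iii)] If $t\notin\Z$, then $V^i_N$ is a direct sum of line
bundles.
\end{description}
\end{proposition}

\pstep In (i) we may add a multiple of $\ell$ to $N$ and assume $t>0$.
Take a sufficiently divisible $d\geq2$ and a general divisor
$G\in|dt\ell|$, so that $G\sim dN$. Let $\nu:\hat X\to X$ be the
corresponding cyclic covering. The pair $(X,(1-\frac1d)G)$ is klt, hence
$\hat X$ is klt and has rational singularities. Since $\omega_X$ is
trivial, $\calo(N)$ is a direct summand of $\nu_*\omega_{\hat X}$.
Therefore $\calo(N)$ is Cohen-Macaulay. Theorem \ref{thm:kollar} (i),
applied to a resolution of $\hat X$, shows that $R\pi_*\calo(N)$ splits
and that its cohomology sheaves are torsion-free.

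\step2 Grothendieck duality gives
\[
R\mathcal Hom(R\pi_*\calo(N),\omega_{\C P^n})\cong R\pi_*\calo(-N)[n].
\]
Hence $\mathcal Ext^j(V^i_N,\omega_{\C P^n})$ is a direct summand of the
torsion-free sheaf $V^{n-i+j}_{-N}$. For $j>0$ it is a torsion sheaf, so
it vanishes. This proves (i), and gives
\begin{equation}\label{eq:dual}
(V^i_N)^*\otimes\omega_{\C P^n}\cong V^{n-i}_{-N}.
\end{equation}

\step3 Let $\rho:Y\to X$ be a log resolution of $(X,N)$, and
$P:=K_Y+\lceil\rho^*N\rceil$. Since $X$ is canonical,
$\rho_*\calo(P)=\calo(N)$. The higher direct images vanish by the
relative Kawamata-Viehweg theorem. So Theorem \ref{thm:kollar} (ii) gives
(ii) for $t>0$. The case $t<0$ follows from \eqref{eq:dual} and Serre
duality.

If $t\notin\Z$, then (ii) applies to all twists
$V^i_N(k)=V^i_{N+k\ell}$. They have no cohomology in degrees $0<j<n$, and
(iii) follows from Horrocks' splitting criterion \cite{Ho}. \epf

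\subsection{Logarithmic forms}

For a reduced divisor $\Delta\subset\C P^n$, we write
$\Omega^i(\log\Delta)$ for the reflexive sheaf which is the usual sheaf
of logarithmic forms away from the singularities of $\Delta$.

\begin{proposition}\label{prop:log}
Let $\Delta=\sum\Delta_j$ be a reduced divisor on $\C P^n$, possibly
empty. Let $0<c_j<1$ be rational numbers such that
$N:=\pi^*(\sum c_j\Delta_j)$ has integer coefficients. Then
$V^i_N\cong\Omega^i(\log\Delta)$.
\end{proposition}

\pstep Fix an ample line bundle $A$ on $X$. The map $\phi_A$ identifies
the two sheaves over a dense open set. Both are reflexive, so it suffices
to compare them near the general point of each prime divisor $\{u=0\}$.

Let $a/d$ be the coefficient of this divisor in $\sum c_j\Delta_j$, in
lowest terms; we allow $a=0$, $d=1$. Let $B'$ be the covering $z^d=u$ of
a small Zariski neighbourhood, and $X'$ the normalization of the base
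change of $X$ to $B'$. All coefficients of $\pi^*\{u=0\}$ are divisible
by $d$, hence $X'$ is quasi-\'etale over an open subset of $X$. So $X'$
is symplectic, and $\pi':X'\to B'$ is a Lagrangian fibration.

\step2 Take a crepant terminalization of $X'$ \cite{BCHM}. By Claim
\ref{cl:sing}, it is smooth over the complement of a subset of
codimension 2 in $B'$. Since $X'$ has rational singularities, Theorem
\ref{thm:mats} and Remark \ref{rem:ample} show that
$\phi_A:\Omega^i_{B'}\to R^i\pi'_*\calo_{X'}$ is an isomorphism there. It
commutes with the Galois group.

Multiplication by $z^a$ identifies $\calo(N)$ with the eigensheaf of
$\calo_{X'}$ containing $z^a$. Complete $u$ to local coordinates
$(u,y_2,\dots,y_n)$. For $0<a<d$, the corresponding eigensheaf of
$\Omega^i_{B'}$ is generated by the forms
\[
z^a\,dy_I\quad\text{and}\quad
z^{a-1}dz\wedge dy_J=\frac{z^a}{d}\cdot\frac{du}u\wedge dy_J .
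\]
Dividing by $z^a$, we obtain the logarithmic forms. For $d=1$ we obtain
the holomorphic forms. \epf

\begin{corollary}\label{cor:chi}
We have $h^p(\calo_X)=1$ for even $p\leq 2n$, and $h^p(\calo_X)=0$ for
odd $p$. Moreover, $\chi(L)=n+1$ for every line bundle $L$ with
$L\sim_\Q t\ell$, $t\in\Q$.
\end{corollary}

\pf Propositions \ref{prop:split} and \ref{prop:log} give
$R\pi_*\calo_X\cong\bigoplus\Omega^i_{\C P^n}[-i]$. This implies the
first assertion, and also
\[
\chi(k\ell)=\sum_i(-1)^i\chi(\Omega^i_{\C P^n}(k))=c_n(\C P^n)=n+1
\quad\text{for all }k\in\Z.
\]
Since $L$ is a line bundle, $\chi(L^{\otimes k})$ is a polynomial in $k$.
It takes the value $n+1$ infinitely often, so it is constant. \epf

\subsection{Primitivity and local factoriality}\label{sub:prim}

We now prove Theorem \ref{thm:prim}.

\step1 Suppose that $L\sim_\Q t\ell$ is a line bundle with $t\notin\Z$.
Its restriction to the general fiber is a torsion line bundle on an
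abelian variety. If this restriction were non-trivial, it would have no
cohomology. The locally free sheaves $R^i\pi_*L$ would then vanish,
contradicting $\chi(L)=n+1$.

Therefore $L=\calo(N)$ for a vertical divisor $N$. A rational function
with vertical divisor comes from the base, so $N=\pi^*(\sum c_j\Delta_j)$
for some $c_j\in\Q$. Twisting by a multiple of $\ell$ and omitting zero
terms, we may assume $0<c_j<1$. Put $\Delta=\sum\Delta_j$ and
$\delta=\deg\Delta$. Replacing, if necessary, $N$ by $\pi^*\Delta-N$, we
may also assume $t\leq\delta/2$.

\step2 By Propositions \ref{prop:split} and \ref{prop:log},
\[
V^1_N=\Omega^1(\log\Delta)=\bigoplus_{j=1}^n\calo(a_j),\qquad
V^i_N=\Lambda^iV^1_N,\qquad \sum a_j=\delta-n-1.
\]
The Chern character of $\sum(-1)^iV^i_N$ is $\prod(1-e^{a_jh})$, where
$h$ is the hyperplane class. Hence
\begin{equation}\label{eq:prod}
n+1=\chi(L)=\prod_{j=1}^n(-a_j).
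\end{equation}
In particular, $a_j\neq0$. The dual of $\Omega^1(\log\Delta)$ is a
subsheaf of $T\C P^n$, and $H^0(T\C P^n(-2))=0$. So $a_j\geq-1$ for all
$j$.

\step3 Let $e$ be the number of positive $a_j$, and $s$ their sum. The
remaining $a_j$ are equal to $-1$, hence $\delta=s+e+1$. The bundle
$V^e_{N-s\ell}=(\Lambda^eV^1_N)(-s)$ has a non-zero section. By
Proposition \ref{prop:split} (ii), and since $t\notin\Z$,
\[
s<t\leq\frac{s+e+1}2 .
\]
This gives $s\leq e$, so all positive $a_j$ are equal to 1. Then the
product in \eqref{eq:prod} is $\pm1$, a contradiction. \epf

\noindent{\bf Proof of Corollary \ref{cor:fact}:} A connected finite
\'etale covering of $X$ is irreducible symplectic, so it has
$\chi(\calo)=n+1$ and its degree is 1. Thus $\Pic(X)$ is torsion-free.
Write $\pi^*\Delta_i=m_iD_i$, and suppose that $D=\sum b_iD_i$, with
$0\leq b_i<m_i$, is Cartier. By Theorem \ref{thm:prim}, $D\sim k\ell$ for
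an integer $k$. Every divisor in $|k\ell|$ is the pullback of a divisor
on $\C P^n$, hence all $b_i$ vanish. \epf

\section{Lagrangian fibrations with prescribed reducible fibers}

From now on, $(m,n)$ is as in Theorem \ref{thm:main}. We use the
following data:
\[
\begin{array}{c|c|c|c}
m&\text{deformation type}&R_0&k\\ \hline
2&K3^{[n]}&D_4&8\\
3&\mathrm{OG10}&E_6&6
\end{array}
\]
Let $\Lambda$ be the Bogomolov-Beauville-Fujiki lattice of this
deformation type.

\subsection{An overlattice of a root lattice}

Put $R:=R_0\oplus A_{m-1}^k$, and let $w$ be a shortest non-zero vector
of $A_{m-1}^*$. The vector $(0,w,\dots,w)$ has square $-k(m-1)/m=-4$.
Together with $R$ it generates an even lattice $K$, with $K/R=\Z/m$. All
vectors of $K\setminus R$ have square at most $-4$. Hence the
$(-2)$-vectors of $K$ generate $R$.

\begin{lemma}\label{lem:lattice}
There is an even lattice $\Gamma$, containing $K$ as a primitive
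sublattice, such that $U\oplus\Gamma\cong\Lambda$, and every primitive
vector $e\in K$ satisfies one of the following conditions, with $\dv$
computed in $\Gamma$:
\begin{description}
\item[(a)] $\dv(e)=1$;
\item[(b)] $m=2$, $n$ is odd, $\dv(e)=2$ and $q(e)\leq-4$; moreover,
$q(e)\leq-12$ if $n=3$;
\item[(c)] $m=3$, $\dv(e)=3$ and $q(e)\leq-24$.
\end{description}
\end{lemma}

We use discriminant forms, as in \cite{N1}. By \cite[Corollary
1.13.3]{N1}, the even lattice $\Lambda$ is determined by its signature
and its discriminant form.

\medskip
\pstep Let $m=2$. Then $K=D_4\oplus K_1$, where $K_1\supset A_1^8$ is the
Nikulin lattice. The group $K_1^*/K_1$ consists of the words of even
weight in $(\Z/2)^8$, modulo $(1,\dots,1)$. Its discriminant form is that
of $U(2)^3$. Thus $K$ and
\[
K':=D_4\oplus U(2)^3
\]
have isomorphic discriminant forms, with values in $\Z/2\Z$. Any
isomorphism $\gamma:K'^*/K'\to K^*/K$ of these forms glues $K$ and $K'$
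into an even unimodular lattice $\Lambda_0$ of signature $(3,19)$.

Let $x,y$ be the standard basis of a summand $U(2)$ of $K'$, and $r$ a
root of its summand $D_4$. Put
\[
h:=r+x+\tfrac n2\,y\quad(n\text{ even}),\qquad
h:=x+\tfrac{n-1}2\,y\quad(n\text{ odd}).
\]
This is a primitive vector of square $2n-2$. Let
$\Gamma:=h^\perp\subset\Lambda_0$. It has signature $(2,19)$ and the
discriminant form of $\langle2-2n\rangle$. So
$U\oplus\Gamma\cong\Lambda$.

\step2 Let $e\in K$ be primitive, with $\dv(e)>1$. The group $K^*/K$ has
exponent 2 and an integer-valued form. Hence $\dv(e)=2$ and $4$ divides
$q(e)$. Since $\Gamma^*$ is the orthogonal projection of $\Lambda_0$, we
have $e/2+ch\in\Lambda_0$ for some $c\in\Q$. Then
$ch\in K'^*\setminus K'$. This is impossible for even $n$, because $h$
pairs to 1 with some root of $D_4\subset K'$. For odd $n$ it means that
$e/2$ represents the class $\gamma(h/2)$.

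For $n=3$ we choose $\gamma$ as follows. Let $\xi\in K^*/K$ be the sum of
a word of weight 4 and a non-zero class in $D_4^*/D_4$. Its shortest
representatives have square $-2-1=-3$. The classes $\xi$ and $h/2$ both
have odd square, so by Witt's theorem we can arrange that
$\gamma(h/2)=\xi$. Then $q(e)\leq-12$.

\step3 Let $m=3$. Then $K^*/K\cong(\Z/3)^5$ is the direct sum of
$E_6^*/E_6$ and of the group of words in $(\Z/3)^6$ with zero sum, modulo
$(1,\dots,1)$. Let $\xi$ be the sum of the word $(1,-1,0,0,0,0)$ and a
non-zero class in $E_6^*/E_6$. Its shortest representatives have square
$-\frac43-\frac43=-\frac83$. Therefore $\langle\xi\rangle$ is the
discriminant form of $A_2$.

The complement $\xi^\perp$ is a non-degenerate form on $(\Z/3)^4$, of
signature $-18+2\equiv0$ modulo 8. There are two non-degenerate forms on
this group, of signatures 0 and 4. Hence $\xi^\perp$ is the discriminant
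form of $U(3)^2$, which is isomorphic to its negative. Glue $K$ and
$U(3)^2$ along $\xi^\perp$. The result is an even lattice $\Gamma$ of
signature $(2,20)$ with discriminant form $\langle\xi\rangle$, so
$U\oplus\Gamma\cong\Lambda$. If $e\in K$ is primitive and $\dv(e)>1$,
then $\dv(e)=3$ and $e/3$ represents $\pm\xi$. This gives $q(e)\leq-24$.
\epf

\subsection{Vertical divisors}

By the surjectivity of the period map and the projectivity criterion
\cite{Hu}, there is a projective manifold $M$ of the given deformation
type with
\[
\Pic(M)=U\oplus K\ \subset\ U\oplus\Gamma=H^2(M,\Z).
\]
Let $\ell\in U$ be a primitive isotropic vector. By Theorem
\ref{thm:known} (iii), we may assume that $\ell$ is a positive multiple
of $f^*\calo(1)$ for a Lagrangian fibration $f:M\to\C P^n$. By
\cite{KV,KOS}, or by Theorem \ref{thm:prim} and Corollary \ref{cor:fact},
$\ell=f^*\calo(1)$ and $f$ has no multiple fibers in codimension 1. By the
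Fujiki relation, a prime divisor is vertical if and only if it is
orthogonal to $\ell$; otherwise it pairs positively with $\ell$.

\begin{proposition}\label{prop:fibers}
There are distinct hyperplanes $H_0,H_1,\dots,H_k$ with the following
properties.
\begin{description}
\item[(i)] The components of $f^*H_0$ are $(-2)$-classes forming the
affine Dynkin diagram $\widetilde R_0$. Those of $f^*H_i$, $i\geq1$, form
the diagram $\widetilde A_{m-1}$. The multiplicities are the standard
ones.
\item[(ii)] The pullback of any other prime divisor is reduced and
irreducible.
\item[(iii)] Modulo $\ell$, these components generate $R\subset K$. All
rational linear relations between their classes come from
$[f^*H_i]=[f^*H_j]$.
\end{description}
\end{proposition}

\pstep Every effective divisor with class in $\Z\ell$ is a pullback.
After clearing denominators and adding pullbacks, we see that a vertical
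$\Q$-divisor with class in $\Q\ell$ is the pullback of a $\Q$-divisor.
This gives the statement on relations.

It also shows that a component $E$ of a reducible divisor $f^*\Delta$,
with $\Delta$ prime, is not proportional to $\ell$. Its class lies in
$\ell^\perp\cap\Pic(M)=K\oplus\Z\ell$, so $q(E)<0$.

\step2 Let $v=ae+b\ell$ be the primitive vector on the ray of $E$, where
$e\in K$ is primitive and $\gcd(a,b)=1$. Then $q(v)=a^2q(e)$, and
$\dv(v)$ divides $\dv(e)$. Comparing Lemma \ref{lem:lattice} with Theorem
\ref{thm:known} (i), we find $q(v)=-2$ and $\dv(v)=1$. By Theorem
\ref{thm:known} (ii), $v$ is effective. A prime divisor of negative square
is the only member of its linear system, hence $[E]=v$.

The class $\ell-v$ also has square $-2$ and divisibility 1. Its negative
is not effective, because $E$ does not move. So $\ell-v$ is effective,
and $E$ lies over a hyperplane. That is, $\Delta$ is a hyperplane.

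\step3 Distinct prime divisors pair non-negatively under $q$. By Step 1,
the Gram matrix of the components of $f^*\Delta$ is negative
semidefinite, with kernel spanned by $f^*\Delta$. Hence these components
form a connected affine diagram of type ADE. The multiplicities are the
standard ones because $\ell$ is primitive. Components over different
hyperplanes are orthogonal, since each of them is orthogonal to $\ell$.

Every $(-2)$-vector of $K$ has divisibility 1. Up to sign it is
effective, hence a sum of vertical prime divisors. Thus the components of
the reducible divisors generate $R$ modulo $\ell$, and the diagrams
correspond to the irreducible summands of $R$. Finally, (ii) holds because
$f$ has no multiple fibers in codimension 1. \epf

\section{Cyclic coverings and multiple fibers}

\subsection{The branch divisor}

Let $C$ be the central component of $f^*H_0$. It has multiplicity $m$,
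and all other components of $f^*H_0$ have multiplicity less than $m$. For
$1\leq i\leq k$, write $f^*H_i=E_{i,0}+\dots+E_{i,m-1}$. Consider the
$\Q$-divisors
\[
G_0:=\frac1m f^*H_0-C,\qquad
G:=\frac1m\sum_{i=1}^k\sum_{j=1}^{m-1}jE_{i,j}.
\]
Since $m\leq3$, each non-zero class in $A_{m-1}^*/A_{m-1}$ is represented
by $\frac1m\sum_jjE_{i,j}$ for a suitable numbering of the components. So
we can choose the numbering in such a way that the class of $G$ modulo
$\Q\ell$ generates $K/R$. Then
\[
[G]\equiv\frac cm\,\ell\mod\Pic(M)
\]
for an integer $c$. A cyclic shift of the numbering of
$E_{1,0},\dots,E_{1,m-1}$ changes $G$ by $\frac1mf^*H_1$ plus an integral
divisor, so it changes $c$ by 1. We use this freedom to arrange that
$c=1$. Since $[G_0]\equiv\frac1m\ell$ as well, we obtain
\begin{equation}\label{eq:integral}
[G-G_0]\in\Pic(M).
\end{equation}

\begin{definition}
The {\bf branch divisor} $\Sigma\subset M$ is the support of $G-G_0$. It
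consists of all components of $f^*H_0$ except $C$, and of all $E_{i,j}$
with $j\neq0$.
\end{definition}

None of the coefficients of $G-G_0$ along $\Sigma$ is an integer. By
Proposition \ref{prop:fibers} (iii), the classes of the components of
$\Sigma$ are linearly independent. Let $S\subset H^2(M,\Z)$ be the
lattice they generate, and $\bar S$ its saturation.

\begin{lemma}\label{lem:sat}
The group $\bar S/S$ is cyclic of order $m$, generated by $[G-G_0]$.
\end{lemma}

\pf By \eqref{eq:integral}, this class is an element of order $m$. Let
$Z$ be any $\Q$-divisor supported on $\Sigma$ with integral class. Modulo
$\Q\ell$, the class $[G-G_0]$ generates $K/R$. Subtracting a multiple of
$G-G_0$, we may assume that $[Z]\in R\oplus\Z\ell$. By Proposition
\ref{prop:fibers} (iii), there is then an equality of $\Q$-divisors
\[
Z=Z'+\sum_{i=0}^ks_if^*H_i,\qquad \sum_{i=0}^ks_i=0,
\]
with $Z'$ integral and $s_i\in\Q$. For $i\geq1$, the component $E_{i,0}$
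does not occur in $Z$, so $s_i\in\Z$. Hence $s_0\in\Z$, and $Z$ is
integral. \epf

\subsection{Fundamental group of the complement}

The fibration argument in Step 1 below is the standard one; compare
\cite[Section 4.2]{KV}.

\begin{proposition}\label{prop:pi1}
The group $\pi_1(M\setminus\Sigma)$ is cyclic of order $m$. It is
generated by a small loop around any component of $\Sigma$. It is also
generated by the image of $\pi_1(F)$, where $F$ is a general fiber of
$f$.
\end{proposition}

\pstep Let $B^\circ\subset\C P^n$ be the complement of a divisor which
contains all $H_i$ and all critical values, and let
$M^\circ=f^{-1}(B^\circ)$. The map
$\pi_1(M^\circ)\to\pi_1(M\setminus\Sigma)$ is surjective, and we have an
exact sequence
\[
\pi_1(F)\to\pi_1(M^\circ)\to\pi_1(B^\circ)\to1 .
\]
So the image of $\pi_1(F)$ in $\pi_1(M\setminus\Sigma)$ is normal, and
the quotient $Q$ by this image is a quotient of $\pi_1(B^\circ)$.

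Over each prime divisor other than $H_0$ there is a reduced component not
contained in $\Sigma$. A small disc transversal to such a divisor lifts
to $M\setminus\Sigma$, so its boundary is trivial in $Q$. Therefore $Q$
is a quotient of $\pi_1(\C P^n\setminus H_0)=1$. Thus $\pi_1(F)$ surjects
onto $\pi_1(M\setminus\Sigma)$, and the latter group is abelian.

\step2 Since $M$ is simply connected, $H_1(M\setminus\Sigma,\Z)$ is the
cokernel of the intersection map $H_2(M,\Z)\to\operatorname{Hom}(S,\Z)$.
This cokernel is finite, and its group of characters is $\bar S/S$. The
character given by a $\Q$-divisor takes a loop around a component of
$\Sigma$ to the coefficient of that component in $\Q/\Z$. The proposition
now follows from Lemma \ref{lem:sat}, because $m$ is prime and the
coefficients of $G-G_0$ are not integers. \epf

\subsection{Construction of the symplectic variety}\label{sub:end}

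We can now prove Theorem \ref{thm:main}.

\step1 First we contract $\Sigma$. This divisor is vertical, and it omits
a component over every prime divisor of $\C P^n$. In other words, it is
very exceptional over $\C P^n$. For small $\varepsilon>0$ the pair
$(M,\varepsilon\Sigma)$ is klt, and
$K_M+\varepsilon\Sigma\sim_\Q\varepsilon\Sigma$. By \cite[Theorem
1.8]{Bi}, a minimal model program with scaling for such a pair over the
base terminates and contracts the very exceptional divisor. We obtain a
birational contraction
\[
M\dashrightarrow\bar M\longrightarrow\C P^n
\]
which contracts exactly the components of $\Sigma$. It is crepant because
$K_M\sim0$. So $\bar M$ is a projective symplectic variety, and every
divisor over $\bar M$ has the same discrepancy with respect to $\bar M$
and to $M$.

\step2 The manifolds $\bar M_\reg$ and $M\setminus\Sigma$ are isomorphic
in codimension 1. Hence $\pi_1(\bar M_\reg)=\Z/m$. Let
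$\nu:\bar X\to\bar M$ be the normal finite covering which extends the
universal covering of $\bar M_\reg$. It is quasi-\'etale, so $\bar X$ is
a projective symplectic variety. Its smooth locus contains a simply
connected Zariski open subset, hence is simply connected.

By Proposition \ref{prop:pi1}, the preimage of $F$ in $\bar X$ is
connected. Therefore $\bar\pi:\bar X\to\C P^n$ is a Lagrangian fibration.

\step3 We show that $\bar X$ is terminal. Let $E'$ be an exceptional
divisor over $\bar X$. Its valuation restricts to the valuation of an
exceptional divisor $E$ over $\bar M$, with some ramification index $r$.
Since $\nu$ is quasi-\'etale, the log discrepancies satisfy
\[
a(E',\bar X)=r\cdot a(E,\bar M)=r\cdot a(E,M);
\]
see the proof of \cite[Proposition 5.20]{KM}. If $E$ is exceptional over
the smooth variety $M$, then $a(E,M)\geq2$. Otherwise $E$ is a component
of $\Sigma$, and $r=m$ by Proposition \ref{prop:pi1}. In both cases
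$a(E',\bar X)\geq2$.

\step4 Let $X\to\bar X$ be a small projective $\Q$-factorialization
\cite{BCHM}, and $\pi:X\to\C P^n$ the induced Lagrangian fibration. Then
$X$ is terminal and symplectic, and $X_\reg$ is simply connected. In
particular, $X$ has no non-trivial connected quasi-\'etale coverings. By
Corollary \ref{cor:chi}, the powers of the symplectic form span all
reflexive forms on $X$. So $X$ is irreducible symplectic, and (i) is
proved.

\step5 The only component of $f^*H_0$ which survives on $\bar M$ is $C$,
and it has multiplicity $m$. The pullback to $\bar M$ of every other
prime divisor is reduced. The map $X\to\bar M$ contracts no divisors and
is \'etale in codimension 1. Hence
\[
\pi^*H_0=mD
\]
for a reduced Weil divisor $D$, and the pullbacks of all other prime
divisors are reduced. This proves (ii), and completes the proof of
Theorem \ref{thm:main}. \epf

\begin{remark}
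One sees exactly where the argument for manifolds fails for $X$. By
Proposition \ref{prop:log},
$R^i\pi_*\calo(D)=\Omega^i(\log H_0)=\Lambda^i(\calo(-1)^{\oplus n})$.
Hence $\chi(\calo(D))=1$, whereas a line bundle with the same numerical
class would have Euler characteristic $n+1$. The difference is due to the
points where $D$ is not Cartier. By Claim \ref{cl:sing}, they all lie
over a subset of codimension at least 2 in $\C P^n$.
\end{remark}

\end{document}
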